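\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\J}{\overline J}
\newcommand{\bJ}{\overline{\mathbb J}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Picbar}{\overline{\operatorname{Pic}}{}^{o}}

\title{Wall-crossing and autoduality for compactified Jacobians of reducible curves}
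\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a reduced projective curve with planar singularities in characteristic zero. Melo, Rapagnetta and Viviani constructed Fourier--Mukai equivalences between the fine compactified Jacobians of $X$, and an open embedding of the compactified Picard scheme of $X$ into that of any fine compactified Jacobian. They asked whether this embedding is always an isomorphism. We prove that it is an isomorphism if and only if the arithmetic genus of $X$ exceeds the sum of those of its components by at most one. We also prove that their equivalences are the transition functors of a local system on the complement of an elliptic hyperplane arrangement. The fundamental group of this complement therefore acts on the derived category of each fine compactified Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

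The Jacobian of a smooth projective curve is its own dual abelian variety, and S. Mukai showed that its Poincar\'e bundle gives an autoequivalence of its derived category. D. Arinkin \cite{Ar} extended both statements to integral curves with planar singularities, after work of Esteves--Kleiman \cite{EK} on nodes and cusps. For reducible curves, Melo, Rapagnetta and Viviani \cite{MRV} obtained the derived equivalence, but only one half of the autoduality.

A reducible curve has many compactified Jacobians, separated by walls on which decomposable sheaves appear. In this paper we study the Poincar\'e sheaf along these walls. This decides when autoduality holds, and it produces relations among the equivalences of \cite{MRV}.

\subsection{Fine compactified Jacobians and the Poincar\'e sheaf}

Let $X$ be a connected reduced projective curve with planar singularities over an algebraically closed field $k$ of characteristic zero. Let $g=p_a(X)$, and let $C_i$, $i\in V$, be the irreducible components.

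A \emph{polarization} is a vector $q\in\R^V$ with $\sum q_i=1-g$. We put $q_Y=\sum_{C_i\subseteq Y}q_i$. A non-trivial subcurve $Y$ is \emph{biconnected} if $Y$ and $Y^c$ are connected. For such a $Y$, the hyperplanes $q_Y\in\Z$ are the \emph{walls of type $Y$}. A polarization is \emph{general} if it lies on no wall. It then defines Esteves's fine compactified Jacobian $\J(q)$ \cite{Es}, which depends only on the chamber of $q$. This is an open subscheme of the scheme $\bJ_X$ of simple rank-$1$ torsion-free sheaves of degree $0$.

By \cite[Thm. A]{MRV}, a Poincar\'e sheaf $\cP$ on $\bJ_X\times\bJ_X$ defines equivalences
\[
\Phi_{q,q'}\colon D^b(\J(q))\longrightarrow D^b(\J(q')).
\]
For a connected reduced projective scheme $Z$, let $\Picbar(Z)$ be the connected component of $\cO_Z$ in the algebraic space of simple rank-$1$ torsion-free sheaves on $Z$. By \cite[Thm. B]{MRV}, the morphism
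\[
\rho_q\colon\Picbar(X)\longrightarrow\Picbar(\J(q)),\qquad I\mapsto\cP_I:=\cP|_{\J(q)\times\{I\}},
\]
is an open embedding.

\subsection{Main results}

Let $E=\R^2/\Z^2$. To $X$ we attach the complement of an elliptic arrangement:
\[
\K_X=\Big\{z\in E^V:\ \sum_i z_i=0,\quad z_Y\neq0\ \text{ for every biconnected }Y\Big\}.
\]

\begin{thmA}
Assume that $X$ has no separating nodes, and let $q_1,q_2,q$ be general polarizations.
\begin{enumerate}[(i)]
\item The equivalence $\Phi_{q_2,q}^{-1}\circ\Phi_{q_1,q}$ depends on $q$ only through the integers $\lfloor q_Y\rfloor$, where $Y$ runs over the types of the walls separating $q_1$ from $q_2$.
\item The functors $\Phi$, together with translations and tensor products by line bundles, define a homomorphism
\[
\pi_1(\K_X)\longrightarrow\operatorname{Aut}D^b(\J(q)).
\]
For every biconnected $Y$, a small loop around $\{z_Y=0\}$ acts non-trivially.
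\end{enumerate}
\end{thmA}

A separating node splits $\J(q)$ as a product, so little is lost by the assumption.

Let $\Gamma_X$ be the graph on $V$ with $\operatorname{length}(C_i\cap C_j)$ edges between $i\ne j$. Its first Betti number is
\[
\beta(X)=p_a(X)-\sum_i p_a(C_i).
\]
It is shown in \cite{MRV} that $\rho_q$ is an isomorphism when $\beta(X)=0$, and it is asked there whether this holds for every $X$. Our second theorem is the complete answer.

\begin{thmB}
For any general polarization $q$, the morphism $\rho_q$ is an isomorphism if and only if $\beta(X)\le1$. If $\beta(X)\geq 2$, some simple limit of algebraically trivial line bundles on $\J(q)$ lies outside the image of $\rho_q$.
\end{thmB}

Thus autoduality already fails in genus two, for two smooth rational curves meeting at three nodes.

Some comments on related work are needed. When $X$ is a cycle of rational curves, $\K_X$ is the configuration space of points on $E$ modulo translation, and Sibilla \cite{Si} constructed an action of a central extension of the pure mapping class group. Actions of fundamental groups of linear and toric arrangements arise from threefold flops \cite{DW} and from quasi-symmetric GIT problems \cite{HS}. The exchange of stability with weights under the Poincar\'e transform is central to the work of P\u adurariu--Toda \cite{PT}. Toda \cite{To} uses Arinkin's sheaf on stacks of sheaves over reduced spectral curves, and the weight computation of Section \ref{S:P} is in the same spirit.

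Our results are narrower than the two conjectures which motivate \cite{MRV}. We prove nothing about Kawamata's conjecture for general Calabi--Yau varieties, nor about the Donagi--Pantev conjecture over non-reduced spectral curves. We also do not know whether the action in Theorem A is faithful.

\subsection{Sketch of the proofs}

Over the semiuniversal deformation of $X$, the kernel of $\Phi_{q_2,q}^{-1}\circ\Phi_{q_1,q}$ is a Cohen--Macaulay sheaf. It is therefore determined over the curves with at most two components, and each of these sees only one type of wall. This gives Theorem A(i), which is the relation needed for (ii).

The components of $\J(q)$ are indexed by a set $\D$ of multidegrees. The limits of a one-parameter family $\cP_I$ are indexed by the functions $\D\to\Z$, and those coming from $X$ correspond to affine functions. If $\beta(X)\le1$, every function is affine. Otherwise we choose a family whose semistable limits form a polyhedron with a non-affine vertex. That vertex is a simple sheaf outside the image of $\rho_q$.

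\subsection{Outline of the paper}

Section \ref{S:J} collects known results and some elementary lemmas. Section \ref{S:L} describes limits of rank-$1$ sheaves. In Section \ref{S:P} we extend $I\mapsto\cP_I$ to non-simple sheaves. Section \ref{S:K} studies the wall-crossing kernels, and Section \ref{S:M} proves the two theorems.

\subsection*{Notations}

We identify subcurves with subsets of $V$, and put $\delta_Y=\operatorname{length}(Y\cap Y^c)$. By planarity, $\delta_Y$ is the number of edges of $\Gamma_X$ between $Y$ and $Y^c$, and $\chi(\cO_Y)$ is $\sum_{i\in Y}\chi(\cO_{C_i})$ minus the number of edges inside $Y$. The bridges of $\Gamma_X$ correspond to the separating nodes. We write $J(X)$ for the group of line bundles of multidegree zero, and $\Lambda=\{u\in\Z^V:\sum u_i=0\}$.

Let $Z$ be a reduced equidimensional projective scheme, with components indexed by a set $A$, and let $\G$ be a rank-$1$ torsion-free sheaf on it. For $S\subseteq A$, let $\G^S$ be the subsheaf of sections supported on the components in $S$. We say that $\G$ \emph{splits along $S$} if $\G=\G^S\oplus\G^{S^c}$, and that $\G$ is \emph{split} if this holds for all $S$. Since $\operatorname{End}(\G)$ is a subalgebra of $k^A$, the sheaf $\G$ is simple if and only if it splits along no non-trivial $S$. The indicator function of $S$ is $\one_S$.

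\section{Fine compactified Jacobians and their multidegrees}\label{S:J}

\subsection{Known results}

\begin{fact}[{\cite{MRV1}; see \cite[\S2.1]{MRV}}]\label{F:J}
The scheme $\bJ_X$ is reduced of pure dimension $g$, the line bundles are dense in it, and it is covered by the $\J(q)$. Each $\J(q)$ is connected and projective. Its components $\J_d$ are indexed by the set $\D\subset\Lambda$ of multidegrees of $q$-stable line bundles, and $|\D|$ is the number of spanning trees of $\Gamma_X$.
\end{fact}

Let $\lambda$ denote the determinant of cohomology. If one of $I_1,I_2$ is a line bundle, put
\begin{equation}\label{E:P}
\cP(I_1,I_2)=\lambda(I_1\otimes I_2)^{-1}\otimes\lambda(I_1)\otimes\lambda(I_2).
\end{equation}
This defines a line bundle on an open subset of $\bJ_X\times\bJ_X$, and $\cP$ is its direct image.

\begin{fact}[{\cite[Thm. 4.6, Thm. A, Cor. 5.7]{MRV}}]\label{F:P}
The sheaf $\cP$ is flat over both factors, with maximal Cohen--Macaulay fibres. The inverse of $\Phi_{q,q'}$ has kernel $\cP^\vee[g]$. For line bundles $M,M'$ of degree $0$, the translation $t_{(M,M')}$ satisfies
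\[
t_{(M,M')}^*\cP\cong\cP\otimes p_1^*\cP_{M'}\otimes p_2^*\cP_M.
\]
\end{fact}

\begin{fact}\label{F:auto}
\begin{enumerate}[(i)]
\item The numerically trivial line bundles on $\J(q)$ are the $\cP_M$ with $M\in J(X)$.
\item If $X$ has no separating nodes, then $I\mapsto\cP_I$ is injective on $\bJ_X$.
\item Let $X_1,\dots,X_r$ be the \emph{blocks} obtained by cutting $X$ at its separating nodes. Then $\Picbar(X)=\prod\Picbar(X_j)$, the scheme $\J(q)$ is a product of fine compactified Jacobians of the $X_j$, and $\cP_I=\boxtimes_j\cP_{I|X_j}$ for $I\in\Picbar(X)$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (i) combines two theorems of \cite{MRV2}: $J(X)\cong\operatorname{Pic}^o(\J(q))$, and numerical and algebraic equivalence agree on $\J(q)$. For (ii) and (iii), see the proof of \cite[Thm. B]{MRV}.
\end{proof}

After a translation, we may assume in (iii) that each factor parametrizes sheaves of degree $0$.

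Let $\X\to B$ be the effective semiuniversal deformation of $X$; the base is regular and local. For $s\in B$, let $\gamma(s)$ and $g^\nu(s)$ be the number of components and the geometric genus of the geometric fibre. Let $B^\circ$ be the open set where $\gamma(s)=1$.

\begin{fact}[{\cite[\S2.2, \S6]{MRV}}]\label{F:univ}
\begin{enumerate}[(i)]
\item $\J(q)$ extends to an open subscheme $\cJ(q)$ of the relative moduli scheme of simple sheaves. It is regular, irreducible, and projective and flat over $B$. Its geometric fibres are the fine compactified Jacobians for the polarizations which assign to a subcurve the value of $q$ on its specialization. The sheaf $\cP$ extends over $B$.
\item $\dim\cO_{B,s}\ge g-g^\nu(s)+\gamma(s)-1$.
\item If $X$ has no separating nodes, then $B\setminus B^\circ$ has codimension at least two.
\end{enumerate}
\end{fact}

\subsection{Elementary lemmas}

\begin{lemma}\label{L:D}
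\begin{enumerate}[(i)]
\item If $\Gamma_X$ is a cycle, then $\D$ is the vertex set of a full-dimensional unimodular simplex in $\Lambda$.
\item If $\beta(X)\ge2$, then $\D$ is affinely dependent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Number the components cyclically $1,\dots,n$. For $d\in\Lambda$ put
\[
y_j=\sum_{i\le j}\big(d_i+\chi(\cO_{C_i})-1-q_i\big),
\]
so that $y_n=0$. The biconnected subcurves are the arcs, and they have $\delta_Y=2$. A line bundle $L$ is stable when $q_Y<\chi(L|_Y)<q_Y+2$ for all arcs, that is, when $|y_i-y_j|<1$ for all $i,j$. The classes of the $y_j$ modulo $\Z$ do not depend on $d$, and they are distinct because $q$ is general. Up to adding a constant to $y$, there are thus $n$ solutions. One passes from each to the next by adding $1$ to the smallest $y_j$. So the successive differences in $\D$ are the vectors $e_j-e_{j+1}$, $j\in\Z/n$, each occurring once. Any $n-1$ of them form a basis of $\Lambda$.

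(ii) Contract the bridges of $\Gamma_X$, and let $n$ be the number of remaining vertices. The degree on each block is constant on $\D$, so the affine span of $\D$ has dimension at most $n-1$. It suffices to find more than $n$ spanning trees. Fix one, and let $\ell_1,\dots,\ell_\beta\ge2$ be the lengths of its fundamental cycles. Exchanging at most one edge gives $1+\sum(\ell_i-1)$ trees. Every edge of the tree lies on a fundamental cycle, so this number is at least $n$. If it equals $n$, the fundamental cycles are edge-disjoint, and there are $\prod\ell_i>1+\sum(\ell_i-1)$ trees.
\end{proof}

\begin{lemma}\label{L:def}
Write $X=\bigcup Y_j$, with the $Y_j$ connected and without common components. There is a projective deformation of $X$ over $k[[s]]$ which is a union of smoothings of the $Y_j$, and whose generic fibre is nodal with rational nodes.
\end{lemma}
\begin{proof}
At each singular point, write the equation of $X$ as $\prod f_j$, where $f_j$ defines $Y_j$, and deform it to $\prod(f_j+c_j)$ with independent parameters $c_j$. There are no local-to-global obstructions for a reduced lci curve, so this is induced by a projective deformation of $X$. The loci where one, two or three of the $f_j+c_j$ vanish are regular of the expected codimension. Since the characteristic is zero, the generic fibre is nodal and each $Y_j$ is smoothed. Restrict to a general formal arc and make a finite base change.
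\end{proof}

\begin{lemma}\label{L:num}
Let $F$ be a coherent sheaf with irreducible projective support $W$. Let $N,H$ be line bundles with $H$ ample. If $\chi(F\otimes N^j\otimes H^m)$ is independent of $j$ for all $m$, then $N|_W$ is numerically trivial.
\end{lemma}
\begin{proof}
Let $n=\dim W$. The terms of top degree show that $(jN+mH)^n\cdot W$ is independent of $j$. This settles $n\le1$. For $n\ge2$ it gives $NH^{n-1}=N^2H^{n-2}=0$ on $W$, and the Hodge index theorem \cite[Thm. 9.6.3]{Kl} applies.
\end{proof}

\section{Limits of rank-$1$ torsion-free sheaves}\label{S:L}

The modifications used in this section go back to Langton \cite{La} and Esteves \cite{Es}. The convexity argument is that of Murota's $L$-convex functions \cite{Mu}.

Let $Z$ and $A$ be as in the Notations. Let $R\supset k$ be a discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $\kappa$. Fix a flat projective $R$-scheme with special fibre $Z_\kappa$. A \emph{family} is an $R$-flat coherent sheaf on it whose two fibres are torsion-free of rank $1$.

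The local ring at each generic point $\eta_\alpha$ of $Z_\kappa$ is a discrete valuation ring with uniformizer $t$. For a family $\F$ and $a\in\Z^A$, put
\[
\F(a)=\{f\in\F[1/t]:\ f_{\eta_\alpha}\in t^{-a_\alpha}\F_{\eta_\alpha}\text{ for all }\alpha\}.
\]

\begin{lemma}\label{L:lat}
\begin{enumerate}[(i)]
\item The families with generic fibre $\F_K$ are exactly the $\F(a)$.
\item Put $\G=\F(a)_\kappa$ and $\G'=\F(a+\one_S)_\kappa$. Then $\F(a+\one_S)/\F(a)\cong\G^S$, and there is an exact sequence $0\to\G/\G^S\to\G'\to\G^S\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A section of $\F$ which vanishes modulo $t$ at all $\eta_\alpha$ lies in $t\F$, because $\F_\kappa$ is torsion-free. Hence $\F(0)=\F$. So $\F(a)$ lies between $t^{-\min a}\F$ and $t^{-\max a}\F$, and it is coherent. A section of $\F(a)$ which vanishes modulo $t$ at all $\eta_\alpha$ lies in $\F(a-\one_A)=t\F(a)$, so $\F(a)$ is a family. Any family $\F'$ with the same generic fibre has stalks $t^{-a_\alpha}\F_{\eta_\alpha}$ for some $a$, and then $\F'=\F'(0)=\F(a)$.

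For (ii), note that $\G^S=\F(a-\one_{S^c})/t\F(a)$. This is the kernel of $\G\to\G'$, and multiplication by $t^{-1}$ identifies it with the cokernel $\F(a+\one_S)/\F(a)$.
\end{proof}

Now let $\F$ be a family on $Z_R$ with \emph{split} special fibre. Let $P$ denote the Hilbert polynomial for a fixed ample line bundle, and order polynomials by their values at large integers. Put $w_S=P(\F_\kappa^S)=\sum_{\alpha\in S}w_\alpha$ and
\[
\Pi(\F)=\{a\in\Z^A:\ P(\F(a)_\kappa^S)\le w_S\text{ for all }S\subseteq A\}.
\]

\begin{prop}\label{P:cell}
The set $\Pi(\F)$ consists of the integral points of a polyhedron
\[
\{a\in\R^A:\ a_\alpha-a_{\alpha'}\le c_{\alpha\alpha'}\text{ for }\alpha\ne\alpha'\},\qquad c_{\alpha\alpha'}\in\Z_{\ge1}\cup\{\infty\}.
\]
Regard this polyhedron in $\R^A/\R\one_A$, and let $C(\F)$ be its recession cone.
\begin{enumerate}[(i)]
\item Every vertex is represented by some $a\in\Z^A$, and $\F(a)_\kappa$ is simple.
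\item If $u\in\Z^A$ lies in $C(\F)$, then $\F(u)_\kappa\cong\F_\kappa$.
\item If $\one_S\in C(\F)$, then $P(\F_K^S)=w_S$.
\item If $\F_K$ is simple, then $C(\F)$ contains no line. If $P(\F_K^S)<w_S$ for every non-trivial $S$, then $C(\F)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Using lengths over $R$, define
\[
\phi(a)=P(\F(a)/t^N\F)-Nw_A-\sum_\alpha a_\alpha w_\alpha\qquad(N\gg0).
\]
By Lemma \ref{L:lat},
\begin{equation}\label{E:inc}
\phi(a+\one_S)-\phi(a)=P(\F(a)_\kappa^S)-w_S.
\end{equation}
In particular $\phi$ is invariant under adding constants. Write $\wedge$ and $\vee$ for the pointwise minimum and maximum. Since $\F(a\wedge a')=\F(a)\cap\F(a')$ and $\F(a\vee a')\supseteq\F(a)+\F(a')$, we have
\begin{equation}\label{E:super}
\phi(a\wedge a')+\phi(a\vee a')\ge\phi(a)+\phi(a').
\end{equation}

\underline{CLAIM:} $\Pi(\F)$ is the set where $\phi$ attains its maximum.

A maximum lies in $\Pi(\F)$ by \eqref{E:inc}. Conversely, let $a\in\Pi(\F)$ and let $a'$ be arbitrary. We may assume $\min(a'-a)=0$. Suppose that $n=\max(a'-a)$ is positive, and let $S$ be the set where it is attained. Applying \eqref{E:super} to $a'$ and $a+(n-1)\one_A$ gives
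\[
\phi(a'-\one_S)+\phi(a+\one_S)\ge\phi(a')+\phi(a).
\]
Thus $\phi(a')\le\phi(a'-\one_S)$, and the Claim follows by induction on $n$.

So $\Pi(\F)$ is closed under $\wedge$, $\vee$ and adding constants. It contains $0$, and it contains every $\one_S$ by \eqref{E:inc}. Let $c_{\alpha\alpha'}\ge1$ be the supremum of $a_\alpha-a_{\alpha'}$ on $\Pi(\F)$. If $a\in\Z^A$ satisfies the resulting inequalities, then for all $\alpha,\alpha'$ there is $a^{\alpha\alpha'}\in\Pi(\F)$ which equals $a$ at $\alpha'$ and is at least $a$ at $\alpha$. Hence $a=\bigwedge_{\alpha'}\bigvee_\alpha a^{\alpha\alpha'}\in\Pi(\F)$. This proves the first assertion.

For $a\in\Pi(\F)$, comparing Hilbert polynomials and using \eqref{E:inc} gives
\begin{equation}\label{E:split}
\F(a)_\kappa\text{ splits along }S\iff a+\one_S\text{ and }a-\one_S\text{ lie in }\Pi(\F).
\end{equation}

(i) The inequalities which are equalities at a vertex connect all of $A$, so the vertex is integral. It is not the midpoint of a segment in the polyhedron, so \eqref{E:split} gives simplicity.

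(ii) The cone $C(\F)$ is defined by inequalities $u_\alpha\le u_{\alpha'}$. So it contains the indicator functions of the superlevel sets of $u$, and $u$ is a sum of these up to a constant. For each partial sum $v$ and each $S$, we have $v\pm\one_S\in\Pi(\F)$. Thus all the $\F(v)_\kappa$ are split, and consecutive ones are isomorphic by Lemma \ref{L:lat}(ii).

(iii) Let $\mathcal A\subset\F$ be the subsheaf of sections supported on the components in $S$. It is $R$-flat with generic fibre $\F_K^S$, and $\mathcal A[1/t]\cap\F(n\one_S)=t^{-n}\mathcal A$. The quotients $\F(n\one_S)/t^{-n}\mathcal A$ form an increasing chain in $(\F/\mathcal A)[1/t]$, with constant stalks at the $\eta_\alpha$, $\alpha\notin S$. Let $\nu$ be the normalization of the union of the components of $Z_R$ outside $S$. The chain lies in the coherent sheaf $\nu_*\big((\nu^*(\F/\mathcal A))^{\vee\vee}\big)$, so it stabilizes. Hence $\F((n+1)\one_S)/\F(n\one_S)\cong\mathcal A/t\mathcal A$ for $n\gg0$. The left side has Hilbert polynomial $w_S$, and the right side has $P(\F_K^S)$.

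(iv) If $C(\F)\ne0$, it contains some non-trivial $\one_S$. If it contains a line, it contains both $\one_S$ and $\one_{S^c}$ for some non-trivial $S$, and then $\F_K=\F_K^S\oplus\F_K^{S^c}$ by (iii). Both assertions follow.
\end{proof}

\begin{lemma}\label{L:det}
Consider a flat projective curve over $R$ with special fibre $X_\kappa$. Let $L$ be a line bundle on it of multidegree $d\in\Lambda$, let $\I$ be a family, and let $b\in\Z^V$. Inside the line $\cP(L_K,\I_K)$ we have
\[
\cP(L,\I(b))=t^{\langle b,d\rangle}\,\cP(L,\I).
\]
\end{lemma}
\begin{proof}
It suffices to treat $b\ge0$. The sheaf $Q=\I(b)/\I$ has length $b_i$ at the generic point of $C_i$. We have $\lambda(L\otimes\I(b))=t^{-\chi(L\otimes Q)}\lambda(L\otimes\I)$, and similarly without $L$. Now use $\chi(L\otimes Q)-\chi(Q)=\langle b,d\rangle$ in \eqref{E:P}.
\end{proof}

\section{The Poincar\'e sheaf at non-simple sheaves}\label{S:P}

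Fix a general $q$ and smooth points $x_i\in C_i$. Let $X'$ be obtained by attaching one copy of $\mathbb P^1$ to $X$ transversally at all the $x_i$. Let $T\subset\bJ_{X'}$ be the open set of sheaves which are invertible at the $x_i$ and have degree $0$ on $\mathbb P^1$.

Any rank-$1$ torsion-free sheaf $I$ of degree $0$ on $X$, trivialized at the $x_i$, can be glued to $\cO_{\mathbb P^1}$, and the result is simple. Thus $T$ is the fine moduli scheme of such trivialized sheaves. The torus $G=\Gm^V$ rescales the trivializations, and $[T/G]$ is the stack of all rank-$1$ torsion-free sheaves of degree $0$ on $X$.

\begin{prop}\label{P:ext}
The Poincar\'e sheaf extends to $\J(q)\times[T/G]$. The extension is flat over $[T/G]$, and its fibres $\cP_I$ are torsion-free of rank $1$. Moreover:
\begin{enumerate}[(i)]
\item $\cP_{I\otimes L}\cong\cP_I\otimes\cP_L$ for every line bundle $L$ of degree $0$.
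\item If $I$ splits along $Y$, then the scaling of $I^Y$ acts on $\cP_I$ with weight $-d_Y$ at the generic point of $\J_d$. In particular, if $I$ is split then $\cP_I$ is split.
\item For a family $\I$ on $X_R$ and $b\in\Z^V$, we have $\cP_{\I(b)}=\cP_\I(a)$, where $a_d=-\langle b,d\rangle$ for $d\in\D$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Fact \ref{F:P} to $X'$, and restrict its Poincar\'e sheaf $\cP'$ to $T\times T$. A glued sheaf fits into an exact sequence
\[
0\to I'\to I\oplus\cO_{\mathbb P^1}\to\textstyle\bigoplus_i k(x_i)\to0.
\]
So the line bundle \eqref{E:P} for $X'$ is isomorphic to the one given by the same formula on $X$. The latter is $G\times G$-equivariant, hence so is its direct image $\cP'$. The diagonal $\Gm$ of the first factor acts with weight $\chi(I_1)-\chi(I_1\otimes I_2)=0$. The preimage of $\J(q)$ in $T$ is a $G/\Gm$-torsor over $\J(q)$. Therefore $\cP'$ descends to $\J(q)\times[T/G]$, and it is flat over the second factor with maximal Cohen--Macaulay fibres. It is the direct image of \eqref{E:P}, so it agrees with $\cP$ over the simple sheaves.

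For (i), write $L=\cO(\sum n_jp_j)$ with $p_j$ smooth. Then $\lambda(F\otimes L)\cong\lambda(F)\otimes\bigotimes_j(F|_{p_j})^{n_j}$ for any flat family $F$ of rank-$1$ torsion-free sheaves. Hence $\cP(I_1,I_2\otimes L)\cong\cP(I_1,I_2)\otimes\cP(I_1,L)$, and we take direct images.

The weight in (ii), at a line bundle $L$ of multidegree $d$, is $\chi(I^Y)-\chi(L\otimes I^Y)=-d_Y$. If $I$ is split, $G$ therefore acts on $\cP_I$ with distinct characters on distinct components, and the weight decomposition splits $\cP_I$.

Part (iii) follows from Lemma \ref{L:lat}(i) and from Lemma \ref{L:det}, applied over the local ring of $\J(q)_R$ at each $\eta_d$.
\end{proof}

The next lemma says that $\cP_I$ remembers the Euler characteristics of the summands of a split sheaf.

\begin{lemma}\label{L:chi}
Assume that $X$ has no separating nodes. If $I$ is split and $\cP_{I'}\cong\cP_I$, then $\chi(I'^Y)=\chi(I^Y)$ for every subcurve $Y$.
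\end{lemma}
\begin{proof}
Filter $I'$ by a complete flag of subcurves containing $Y$. The graded sheaf $I''$ is split, and $\chi(I''^Y)=\chi(I'^Y)$. By the Rees construction, $\cP_{I''}$ is a limit of the constant family $\cP_I$. As $\cP_I$ is split, Lemma \ref{L:lat}(i) gives $\cP_{I''}\cong\cP_I$.

Choose a line bundle $L$ such that $I''$ and $I\otimes L$ have summands of equal Euler characteristic on each $C_i$. The compactified Jacobians of the $C_i$ are connected, so these two sheaves lie in a connected family of split sheaves. Along it, the weight summands of $\cP$ are flat. Let $F_d$ be the summand of $\cP_I$ on $\J_d$. We obtain
\[
\chi(F_d\otimes N)=\chi(F_d\otimes\cP_L\otimes N)
\]
for every $d$ and every line bundle $N$. By Lemma \ref{L:num}, $\cP_L$ is numerically trivial. By Fact \ref{F:auto}(i) and (ii), $L$ has multidegree zero, which is the assertion.
\end{proof}

We also need a sufficiently degenerate family. For nodal curves its construction is classical; see \cite{OS}.

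\begin{prop}\label{P:arc}
Assume that $X$ has no separating nodes. There is a family $\I$ on $X_R$, with $R=k[[t]]$, such that $\I_K\in J(X)(K)$, the special fibre is split, and $C(\I)=0$.
\end{prop}
\begin{proof}
The graph $\Gamma_X$ has no bridges, so it has a strongly connected orientation, by Robbins' theorem. Take a deformation $\bigcup\mathcal C_i$ over $k[[s]]$ as in Lemma \ref{L:def}, for the decomposition into irreducible components. Its generic fibre has dual graph $\Gamma_X$.

On that fibre, consider the sheaf of tuples $(f_i)\in\bigoplus\cO_{\mathcal C_i}$ such that $f_{\rm head}=\mu f_{\rm tail}$ at each node. It is flat over the $\mu$-line. For $\mu\ne0$ it is a line bundle of multidegree zero. For $\mu=0$ it is the direct sum of the ideals of the incoming nodes on the $\mathcal C_i$. Taking the closures of these sets of nodes, we specialize this direct sum to a split sheaf $I_0$ on $X$.

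Let $\mathcal T$ be the relative version of $T$ over $k[[s]]$, and let $\mathcal T^0$ be the open set of line bundles of multidegree zero. The closure of $\mathcal T^0$ is integral and dominates the base, so its special fibre has pure dimension $\dim T$. By Fact \ref{F:J} for $X'$, the generic points of this special fibre are line bundles. They have multidegree zero, since the multidegree is locally constant. Hence $I_0$ lies in the closure of the line bundles of multidegree zero \emph{on $X$}. Choose a formal arc $\I$ through $I_0$ whose generic point is such a line bundle.

For a non-trivial $Y$, fewer than $\delta_Y$ edges enter $Y$. Therefore
\[
\chi(I_0^Y)=\chi(\cO_Y)-\#\{\text{edges entering }Y\}>\chi(\cO_Y)-\delta_Y=\chi(\I_K^Y).
\]
Proposition \ref{P:cell}(iv) gives $C(\I)=0$.
\end{proof}

\section{Wall-crossing kernels}\label{S:K}

In this section $X$ has no separating nodes. Fix general polarizations $q_1,q_2$. For a general $q$, use the projections of $\cJ(q_1)\times_B\cJ(q)\times_B\cJ(q_2)$ to define
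\[
\Psi^q=Rp_{13*}\big(p_{12}^*\cP\otimes p_{23}^*\cP^\vee\big)[g].
\]
By flatness and base change, its derived restriction to the central fibre is the kernel of $\Phi_{q_2,q}^{-1}\circ\Phi_{q_1,q}$. When $q_1=q_2$, we have $\Psi^q\cong\cO_\Delta$ by \cite[Thm. 6.2]{MRV}. The first steps in the proof of that theorem, which follow Arinkin's method, do not require $q_1=q_2$. They give the following.

\begin{lemma}\label{L:CM}
The complex $\Psi^q$ is a Cohen--Macaulay sheaf of codimension $g$. Its support is the closure $W$ of the diagonal over $B^\circ$. A point $\xi\in W$ over $s\in B$ has codimension at least $g+\gamma(s)-1$ in $\cJ(q_1)\times_B\cJ(q_2)$.
\end{lemma}
\begin{proof}
The proof of \cite[Prop. 6.3]{MRV} shows that two simple sheaves $I_1,I_2$ with $R\Gamma(\cP_{I_1}\otimes^L\cP_{I_2}^\vee)\ne0$ are isomorphic on the smooth locus of the curve. Using the action of the generalized Jacobian on the first factor, it deduces that such pairs have codimension at least $g^\nu(s)$ in the fibre over $s$. Neither step compares $q_1$ with $q_2$. Together with Fact \ref{F:univ}(ii), this gives the stated bound at every point of the support.

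The fibres of $p_{13}$ have dimension $g$, so $\Psi^q$ lies in degrees $\le0$. By \cite[Rmk. 6.1]{MRV} and relative duality, its dual is $Rp_{13*}(p_{12}^*\cP^\vee\otimes p_{23}^*\cP)$ up to a line bundle, which lies in degrees $\le g$. By \cite[Lemma 7.6]{Ar}, $\Psi^q$ is a Cohen--Macaulay sheaf of codimension $g$. Its associated points thus lie over $B^\circ$. There all the compactified Jacobians coincide, and $\Psi^q\cong\cO_\Delta$.
\end{proof}

\begin{prop}\label{P:square}
Suppose that $\lfloor q_Y\rfloor=\lfloor q'_Y\rfloor$ whenever a wall of type $Y$ separates $q_1$ from $q_2$. Then $\Psi^q\cong\Psi^{q'}$.
\end{prop}
\begin{proof}
An isomorphism $\Psi^q\cong\cO_\Delta$ over $B^\circ$ embeds $\Psi^q$ in the sheaf of rational functions on $W$. For an open $B'\subseteq B$, two such isomorphisms over $B'\cap B^\circ$ differ by a unit on $B'\cap B^\circ$. This unit extends to $B'$, by Fact \ref{F:univ}(iii). So the image of $\Psi^q$ is canonical, and it can be computed locally on $B$. We show that $\Psi^q$ and $\Psi^{q'}$ have the same image.

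Let $s\in B$ have $\gamma(s)=2$. The two components specialize to a biconnected $Y$ and to $Y^c$. The fibre at $s$ of a universal fine compactified Jacobian depends only on the integral part of the polarization on $Y$. By hypothesis, either $\cJ(q)_s=\cJ(q')_s$ or $\cJ(q_1)_s=\cJ(q_2)_s$. These schemes are open in the relative moduli scheme and proper over $B$, so the equality persists over a neighbourhood $B'$ of $s$. In the first case $\Psi^q=\Psi^{q'}$ over $B'$ by definition. In the second case both are $\cO_\Delta$ over $B'$.

By Lemma \ref{L:CM}, the sheaf $Q=(\Psi^q+\Psi^{q'})/\Psi^q$ is therefore supported in codimension at least $g+2$. At a generic point $\xi$ of its support, $\Psi^q$ would have depth at least two. But then $Q_\xi$ would inject into $H^1_\xi(\Psi^q)=0$. So $Q=0$, and the opposite inclusion follows by symmetry.
\end{proof}

\section{Proof of the main results}\label{S:M}

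\begin{proof}[Proof of Theorem A]
Part (i) is Proposition \ref{P:square}, restricted to the central fibre.

For (ii), let $\widetilde\K$ be the set of pairs of polarizations $(q,q')$ such that no biconnected $Y$ has $q_Y$ and $q'_Y$ both integral. The group $\Lambda^2$ acts freely on it by translations, with quotient $\K_X$. Let $U_1$ and $U_2$ be the open subsets where $q$, respectively $q'$, is general.

The components of $U_1$, $U_2$ and $U_1\cap U_2$ are convex. So $U_1\cup U_2$ has the fundamental groupoid of the complete bipartite graph on two copies of the set of chambers. Attach $D^b(\J(q))$ to each of the two vertices $q$, and attach $\Phi_{q,q'}$ to the edge $(q,q')$.

The complement of $U_1\cup U_2$ in $\widetilde\K$ is a locally finite union of subspaces $H\times H'$ of codimension two, where $H$ and $H'$ are non-parallel walls. By general position, the fundamental groupoid of $\widetilde\K$ is obtained by killing the small loops around their general points. Such a loop is a square $q_1,q,q_2,q'$ in the graph, where only $H$ separates $q_1$ from $q_2$ and only $H'$ separates $q$ from $q'$. It commutes by (i). Thus the fundamental groupoid of $\widetilde\K$ acts.

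For $u\in\Lambda$, put $L_u=\cO(\sum u_ix_i)$ and $\cP_u=\cP_{L_u}$, and let $t_u$ be the translation by $L_u$. Let $(u,u')\in\Lambda^2$ act on the categories at the two kinds of vertices by
\[
A^1_{u,u'}(F)=t_{u*}(F\otimes\cP_{u'}^{-1}),\qquad A^2_{u,u'}(F)=t_{u'*}(F\otimes\cP_u).
\]
By Fact \ref{F:P}, these are actions up to isomorphism of functors, and
\begin{equation}\label{E:equi}
\Phi_{q+u,q'+u'}\circ A^1_{u,u'}\cong A^2_{u,u'}\circ\Phi_{q,q'}.
\end{equation}
So the action descends to $\K_X$, which gives the homomorphism.

It remains to treat a loop around $\{z_Y=0\}$. This subtorus is connected, so all such loops are conjugate up to orientation. Suppose that they act trivially, and let $q_1,q_2$ be adjacent across a wall of type $Y$. Then every square as above on $q_1,q_2$ commutes, so $\Xi=\Phi_{q_2,q}^{-1}\circ\Phi_{q_1,q}$ is independent of $q$. By \eqref{E:equi}, $\Xi$ commutes with tensoring by every $\cP_u$.

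For $I\in\J(q_1)$, the complex $\Xi(k(I))$ is thus invariant under $\cP_u$. Its support is the fibre of $W\to\cJ(q_1)$ over $I$. Applying Lemma \ref{L:num} on each component, we find that $\cP_u$ is numerically trivial on this fibre.

Extend the $x_i$ to sections over $B$. The line bundle $p_1^*\cP_u^{-1}\otimes p_2^*\cP_u$ on $W$ has a canonical trivialization over $B^\circ$. On the normalization of $W$, the divisor of this trivialization is exceptional and numerically trivial over $\cJ(q_1)$. By the negativity lemma \cite[Lemma 3.39]{KM}, it is zero.

On the other hand, Lemma \ref{L:def} gives a fibre of $\X$ with two components specializing to $Y$ and $Y^c$. There the stable multidegrees for $q_1$ and $q_2$ form two different intervals of $\delta_Y$ integers. Hence $\cJ(q_1)\setminus\cJ(q_2)$ is non-empty, and by properness it has a closed point on the central fibre. Choose a discrete valuation of the function field of $W$ centred over this point. It gives two families $\I$ and $\I(b)$ with different special fibres, so $b$ is not constant. Choose $u\in\Lambda$ with $\langle b,u\rangle\ne0$. By Lemma \ref{L:det}, the trivialization has non-zero valuation, a contradiction.
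\end{proof}

\begin{proof}[Proof of Theorem B]
We use the blocks $X_j$ of Fact \ref{F:auto}(iii). We have $\D=\prod\D_j$ and $\beta(X)=\sum\beta(X_j)$. Given families $\I_j$ on the blocks, put $\F=\boxtimes_j\cP_{\I_j}$. For $b=(b_j)\in\Z^V$, Proposition \ref{P:ext}(iii) gives
\begin{equation}\label{E:box}
\F(-\langle b,\cdot\rangle)=\boxtimes_j\cP_{\I_j(b_j)}.
\end{equation}

\emph{Assume that $\beta(X)\le1$.} Every block is irreducible, except possibly one whose graph is a cycle. The image of $\rho_q$ is open in a connected locally noetherian space, so it suffices to show that it is stable under specialization.

Let $\G$ be a family on $\J(q)_R$ with simple fibres, whose generic fibre lies in the image. After enlarging $R$, we have $\G_K=\boxtimes_j\cP_{I_j}$ with $I_j\in\Picbar(X_j)(K)$. Each $I_j$ lies in some fine compactified Jacobian, so it extends to a family $\I_j$. By Lemma \ref{L:lat}, $\G=\F(a)$ for some $a\in\Z^\D$. By Lemma \ref{L:D}(i), $a=-\langle b,\cdot\rangle$ up to a constant, for some $b\in\Z^V$. Thus $\G\cong\boxtimes_j\cP_{\I_j(b_j)}$.

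Suppose that $\I_j(b_j)_\kappa$ splits along a non-trivial subcurve $Y$ of $X_j$. The function $d_Y$ is not constant on $\D$, again by Lemma \ref{L:D}(i). By Proposition \ref{P:ext}(ii), $\G_\kappa$ then has a non-scalar automorphism, which is impossible. So the $\I_j(b_j)$ define an $R$-point of $\Picbar(X)$, and $\G_\kappa$ lies in the image.

\emph{Assume that $\beta(X)\ge2$.} On each block take the family $\I_j$ of Proposition \ref{P:arc}. Then $\F_K$ is an algebraically trivial line bundle, and $\F_\kappa$ is split. Let $\Pi\subset\R^\D/\R\one_\D$ be the polyhedron of Proposition \ref{P:cell}, and put $C=C(\F)$. The origin is an interior point of $\Pi$, and $C$ contains no line. Let $\mathfrak a\subset\R^\D/\R\one_\D$ be the subspace of affine functions on $\D$. It is a proper subspace, by Lemma \ref{L:D}(ii).

\underline{CLAIM 1:} $C\cap\mathfrak a=0$.

Both sets are rational, so it suffices to consider $u=-\langle b,\cdot\rangle\in C$ with $b\in\Z^V$. By Proposition \ref{P:cell}(ii), $\F(nu)_\kappa\cong\F_\kappa$ for all $n\ge0$. Use \eqref{E:box} and restrict to a general slice in the direction of the $j$-th factor. We find that $\I_j(nb_j)_\kappa$ and $(\I_j)_\kappa$ have isomorphic Poincar\'e sheaves. By Lemma \ref{L:chi}, $nb_j\in\Pi(\I_j)$ for all $n\ge0$. Since $C(\I_j)=0$, each $b_j$ is constant, and so $u=0$.

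\underline{CLAIM 2:} Some vertex of $\Pi$ lies outside $\mathfrak a$.

The polyhedron $\Pi$ is the sum of $C$ and the convex hull of its vertices. If all the vertices lay in $\mathfrak a$, then $\Pi$ and $C$ would have the same image modulo $\mathfrak a$. The image of $\Pi$ is a neighbourhood of the origin in a non-zero vector space. But the image of $C$ contains no line: if $c,c'\in C$ and $c+c'\in\mathfrak a$, then $c+c'=0$ by Claim 1, so $c=c'=0$. This contradiction proves the Claim.

Let $a$ be such a vertex. By Proposition \ref{P:cell}(i), the sheaf $\F(a)_\kappa$ is simple. It is a limit of $\F_K$, so it belongs to $\Picbar(\J(q))$. Suppose that it lies in the open image of $\rho_q$. Then the whole family $\F(a)$ comes from an $R$-point of $\Picbar(X)$ with generic point $((\I_j)_K)_j$. By Lemma \ref{L:lat}(i) and \eqref{E:box}, we get $\F(a)\cong\F(-\langle b,\cdot\rangle)$ for some $b$. Since $\F_K$ is simple, this isomorphism is multiplication by an element of $K^\times$. Hence $a+\langle b,\cdot\rangle$ is constant, which contradicts $a\notin\mathfrak a$.
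\end{proof}

\begin{remark}
Let $X$ consist of two cycles of rational curves, each of length at least two, joined at a node. Then $\rho_q$ is an isomorphism for each block, but not for $X$. So $\Picbar$ does not commute with products of reducible varieties, contrary to an identity stated in the proof of \cite[Thm. B]{MRV}. The open embedding statement is unaffected. That proof shows directly that $\rho_q$ is a local isomorphism, and injectivity follows from Fact \ref{F:auto}(ii) and (iii).
\end{remark}

\end{document}
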